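\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\numCover}{\mathrm{numCover}}
\newcommand{\numPack}{\mathrm{numPack}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vr}[2]{\mathrm{VR}(#1;#2)}
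\newcommand{\vrm}[2]{\mathrm{VR}^{\mathrm m}(#1;#2)}

\begin{document}

\title{The growth rate of the connectivity of Vietoris--Rips complexes of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S^n$ be the geodesic $n$-sphere of diameter $\pi$.
Adams, Bush, and Virk bounded the connectivity of $\vr{S^n}{\pi-\delta}$ from below by a covering number at radius $\delta$, and from above by one at radius $\delta/2$.
For small $\delta$ these bounds differ by a factor of about $2^n$.
We show that the lower bound is sharp up to a polynomial factor in $n$, uniformly for all $\delta$ below an absolute constant.
In particular, for such $\delta$ the $n$-th root of the connectivity tends to $1/\sin\delta$.
The proof uses a circle that winds through a maximal torus of the rotation group.
For the remaining $\delta<\pi/2$ we improve the upper bound exponentially, to a packing number at distance nearly $\delta$.
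\end{abstract}

\keywords{Vietoris--Rips complexes, homotopy connectivity, covering numbers, torus actions}

\maketitle

\section{Introduction}

\subsection*{Overview of the main result}
Give $S^n$ the geodesic metric of diameter $\pi$, and give $\RP^n$ the quotient metric.
The simplices of the \emph{Vietoris--Rips complex} $\vr{S^n}{r}$ are the finite subsets of $S^n$ of diameter less than $r$.
We write $\conn(X)$ for the largest $j$ such that $X$ is $j$-connected.
Let $\numCover_X(\delta)$ be the least number of closed $\delta$-balls that cover $X$, and let $\cov_X(k)$ be the least radius at which $k$ closed balls suffice.
Adams, Bush, and Virk~\cite[Theorem~1.1 and Corollary~1.2]{ABV} proved that
\begin{equation}\label{eq:ABV}
\tfrac12\numCover_{S^n}(\delta)\le \conn(\vr{S^n}{\pi-\delta})+2\le \numCover_{\RP^n}(\tfrac\delta2).
\end{equation}
Equivalently, if the connectivity is $k-1$, then $\cov_{S^n}(2k+2)\le\delta<2\cdot\cov_{\RP^n}(k)$.

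On the circle it is the upper bound that has the correct asymptotics~\cite{AA}.
We show that in high dimensions it is the lower bound that has the correct exponential order.

\begin{theorem}\label{thm:main}
There are absolute constants $\delta_0>0$ and $C$ such that for all $n\ge2$ and $0<\delta\le\delta_0$,
\[
(\sin\delta)^{-n}\le\tfrac12\numCover_{S^n}(\delta)\le \conn(\vr{S^n}{\pi-\delta})+2\le n^C(\sin\delta)^{-n}.
\]
\end{theorem}

Only the last inequality is new.
For comparison, the upper bound in~\eqref{eq:ABV} is at least $(2\cos\frac\delta2)^n(\sin\delta)^{-n}$.
In terms of radii, \cite{ABV} places $\delta$ in an interval whose endpoints have ratio at least $2$.
We obtain an interval whose endpoints have ratio $1+O(\frac{\log n}{n})$.

\begin{corollary}\label{cor:radius}
For $n\ge2$ and $0<\delta\le\delta_0$, if $\conn(\vr{S^n}{\pi-\delta})=k-1$, then
\[
\sin\big(\cov_{S^n}(2k+2)\big)\le\sin\delta\le n^{C/n}\sin\big(\cov_{S^n}(2k+2)\big).
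\]
\end{corollary}

\begin{corollary}\label{cor:rate}
For $0<\delta\le\delta_0$ we have $\lim_{n\to\infty}\conn(\vr{S^n}{\pi-\delta})^{1/n}=1/\sin\delta$.
\end{corollary}

We have not optimized the constants.
Our $\delta_0$ is very small, and in low dimensions~\eqref{eq:ABV} remains the better estimate.
For $\delta_0<\delta<\frac\pi2$ we do not determine the growth rate, but we can still improve the upper bound.
Let $\numPack_X(\delta)$ be the largest number of points in $X$ with all pairwise distances greater than $\delta$.

\begin{theorem}\label{thm:pack}
There is an absolute constant $C$ such that for all $n\ge2$ and $0<\delta<\frac\pi2$,
\[
\conn(\vr{S^n}{\pi-\delta})+2\le C(n\log n)^2\,\numPack_{\RP^n}\big((1-\tfrac1n)\delta\big).
\]
\end{theorem}

For fixed $\delta$, Rankin's bound~\cite{Rankin} shows that the right side is at most $(\sqrt2\sin\frac\delta2)^{-n+o(n)}$.
So Theorem~\ref{thm:pack} improves~\eqref{eq:ABV} by a factor of at least $2^{n/2-o(n)}$.
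Stronger bounds on spherical codes, such as~\cite{KL}, give more.

\subsection*{Why use a circle action?}
The upper bound in~\eqref{eq:ABV} comes from an odd map to a sphere.
Any bound obtained in this way also bounds $\numPack_{\RP^n}(\delta)$, since a packing spans the boundary of a cross-polytope in $\vr{S^n}{\pi-\delta}$.
Proving Theorem~\ref{thm:main} with odd maps would therefore show that greedy packings are optimal up to a polynomial factor, which is far beyond what is known.

A maximal torus $T\subset \mathrm{SO}(n+1)$ avoids this difficulty.
We prove that under any $T$-invariant probability measure, two independent points are $\delta$-close at least as often as under the uniform measure, up to a polynomial factor.
A Morse-theoretic argument turns this into an equivariant map for a suitable circle in $T$.
When $n$ is even the circle fixes two poles, so we use it together with the antipodal map.

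\subsection*{Outline}
Section~\ref{sec:related} describes earlier work, and Section~\ref{sec:notation} fixes notation.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and its corollaries, and Section~\ref{sec:pack} proves Theorem~\ref{thm:pack}.
Section~\ref{sec:conclusion} records what remains open.

\section{Related Work}\label{sec:related}

\subsection{Vietoris--Rips complexes of spheres}
Adamaszek and Adams~\cite{AA} found the homotopy type of $\vr{S^1}{r}$ at every scale.
For $n\ge2$ the homotopy types are unknown at the scales near $\pi$ that concern us.
M\'emoli and Wang~\cite{MW} show that changes occur only at diameters of stationary configurations, and they study how these diameters accumulate.
Adams, Jauhari, and Mallick~\cite{AJM} bound the connectivity of \v{C}ech complexes of spheres by covering radii.
We know of no earlier work that closes the exponential gap in~\eqref{eq:ABV}.

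\subsection{Odd maps}
Adams, Bush, and Frick~\cite{ABF} bound the $\Z/2$-coindex of Vietoris--Rips thickenings of spheres by packings and coverings of $\RP^n$.
Their covering construction is the source of the upper bound in~\eqref{eq:ABV}.
Lim, M\'emoli, and Wang apply the packing construction in high dimensions~\cite{LMW1}, and they analyze the coindex just past the first critical scale~\cite{LMW2}.

\subsection{Morse indices and traces}
Frick, Hosseini, Myzelev, Narnapatti, and Vasileuski~\cite{FHMNV} prove that a finite strongly regular free $\Z/2$-complex with $v$ vertices and $f$ maximal cells has index $O(\log v\log f)$.
They bound the dimensions of Morse cells by a trace estimate for a Hessian.
Lemma~\ref{lem:morse} takes this idea from them, and applies it to a different function and a larger group.
A version of Theorem~\ref{thm:pack} with $\log(n/\delta)$ in place of $\log n$ can also be deduced from their inequality by passing to a net.

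\subsection{Other tools}
Bounding an energy from below by a positive definite kernel is a standard method in coding theory; see~\cite{KL}.
The use of $K$-theory Euler classes in Borsuk--Ulam theorems is also well established; see~\cite{Munkholm,Crabb}.
Claim~\ref{claim:BU} is a routine instance of that method.

\section{Notation and conventions}\label{sec:notation}

The letters $c$ and $C$ denote positive absolute constants that may change from line to line.
Since $n\ge2$, a constant factor can be absorbed into $n^C$.

The \emph{metric thickening} $\vrm{S^n}{r}$ is the space of finitely supported probability measures on $S^n$ whose supports have diameter less than $r$, with the weak (equivalently, Wasserstein) topology.
It is weakly homotopy equivalent to $\vr{S^n}{r}$ by Gillespie's theorem~\cite{Gillespie}.
We work with it because $\mathrm{O}(n+1)$ acts on it continuously.

Let $\lambda$ be the uniform probability measure on $S^n$, and let $v(\rho)$ be the measure of a closed ball $B[x;\rho]$.
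We use the standard estimates
\begin{equation}\label{eq:vol}
v(\rho)\le\tfrac12\sin^n\rho\quad(\rho\le\tfrac\pi2),\qquad
v(\rho)\le(\rho/\rho')^n\,v(\rho')\quad(\rho'\le\rho\le\pi).
\end{equation}
The second gives $v(\rho)\ge(\rho/\pi)^n$.
The \emph{energy} of a probability measure $\nu$ on $S^n$ is
\[
E_\nu(\rho)=(\nu\times\nu)\{(x,y)\mid d(x,y)\le\rho\}.
\]

\begin{lemma}\label{lem:trivial}
If the closed $\rho$-neighborhood of the support of $\nu$ has $\lambda$-measure at most $u$, then $E_\nu(2\rho)\ge v(\rho)/u$.
\end{lemma}

\begin{proof}
The function $z\mapsto\nu(B[z;\rho])$ vanishes outside this neighborhood and has integral $v(\rho)$.
Its square has integral at most $v(\rho)E_\nu(2\rho)$.
Apply the Cauchy--Schwarz inequality.
\end{proof}

Let $m=\lfloor\frac{n+1}2\rfloor$, and identify $\R^{n+1}$ with $\CC^m$ or $\CC^m\oplus\R$.
The torus $T=(S^1)^m$ acts by rotating the complex coordinates.

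The group $S^1\times\Z/2$ has complex characters $L(z,\pm1)=z$ and $\sigma(z,\pm1)=\pm1$.
Call a representation \emph{admissible} if it has the form $V=\sigma^{\oplus u}\oplus L^{p_1}\oplus\dots\oplus L^{p_a}$ with $u\ge1$ and all $p_i\ge1$.
Its unit sphere is $S(V)$, and its \emph{weight} is
\[
\wt(V)=u+\sum_{i=1}^a\big(2+\mathrm{ord}_2(p_i)\big),
\]
where $\mathrm{ord}_2$ is the $2$-adic valuation.
Weight is additive under direct sums.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof consists of three claims.
The first is used to prove the second.

\begin{claim}\label{claim:energy}
There is $\delta_0\in(0,10^{-4}]$ such that for $n\ge2$ and $0<\delta\le\delta_0$, every $T$-invariant probability measure $\nu$ on $S^n$ satisfies $E_\nu(\delta)\ge n^{-C}\sin^n\delta$.
\end{claim}

\begin{claim}\label{claim:map}
For $n\ge2$ and $0<\delta\le\delta_0$, there are an isometric action of $S^1\times\Z/2$ on $S^n$ and an equivariant map $\vrm{S^n}{\pi-\delta}\to S(V)$, where $V$ is admissible and $\wt(V)\le n^C(\sin\delta)^{-n}$.
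\end{claim}

\begin{claim}\label{claim:BU}
If an $(S^1\times\Z/2)$-space $X$ has an equivariant map to $S(V)$ with $V$ admissible, then $\conn(X)<2\,\wt(V)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality follows from $\numCover_{S^n}(\delta)\ge1/v(\delta)$ and~\eqref{eq:vol}.
The second is part of~\eqref{eq:ABV}.
The third follows from Claims~\ref{claim:map} and~\ref{claim:BU}, since the complex and the thickening have the same connectivity.
\end{proof}

\subsection{Energy of invariant measures: Proving Claim~\ref{claim:energy}}\label{ssec:energy}

By Lemma~\ref{lem:trivial} we always have $E_\nu(\delta)\ge(\delta/2\pi)^n$.
This proves the claim for bounded $n$.
So in this subsection we assume that $m$ exceeds a large absolute constant.

We first prove a rescaled Euclidean statement.
For $0<\rho\le\delta_0$, put
\[
s=\sin^2\tfrac\rho2,\qquad N=\frac{\cos\rho}{\sin^2\rho},\qquad D=4smN=m\,\frac{1-2s}{1-s}.
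\]
Then $\frac m2\le D\le m$ and $4s(1-s)=\sin^2\rho$.
Taking $\delta_0$ small makes $N$ large.

\begin{lemma}\label{lem:shell}
If $\nu$ is a $T$-invariant probability measure on $\{x\in\CC^m\mid(m-1)N\le|x|^2\le mN\}$, then
\[
(\nu\times\nu)\{|x-y|^2\le D+C\}\ge m^{-C}\sin^{2m}\rho.
\]
\end{lemma}

We need two facts from probability.

\smallskip\noindent
(F1) Suppose that $m$ independent random variables have total variance at most $Cm$, and that at least $m/2$ of them have variance at least $c$ and third absolute central moment at most $C$.
Then their centered sum lies in $[-C_1,0]$ with probability at least $c_1/\sqrt m$, where $C_1$ and $c_1>0$ depend only on $c$ and $C$.

Indeed, the centered sum of the remaining variables is $O(\sqrt m)$ with probability at least $\frac12$.
Condition on it, and apply the Berry--Esseen theorem~\cite[XVI.5]{Feller} to the distinguished variables.
The main term is of order $C_1/\sqrt m$, and the error is $O(1/\sqrt m)$.

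\smallskip\noindent
(F2) For $\kappa\ge0$, let $\xi_\kappa=\kappa(1-\cos\theta)$, where $\theta$ has density proportional to $e^{\kappa\cos\theta}$ on the circle.
Each moment of $\xi_\kappa$ is bounded uniformly in $\kappa$.
The Bessel expansion $\log I_0(\kappa)=\kappa-\frac12\log(2\pi\kappa)+\frac1{8\kappa}+O(\kappa^{-2})$ holds in a sector~\cite[\S10.40]{DLMF}, so it may be differentiated.
As $\kappa\to\infty$ it gives
\[
\EE\xi_\kappa\to\tfrac12,\qquad
\Var\xi_\kappa=\kappa^2(\log I_0)''(\kappa)=\tfrac12+\tfrac1{4\kappa}+O(\kappa^{-2}).
\]
Fix $\kappa_0\ge1$ such that $\EE\xi_\kappa\ge\frac25$ and $\Var\xi_\kappa\ge\frac12+\frac1{8\kappa}$ for all $\kappa\ge\kappa_0$.

\begin{proof}[Proof of Lemma~\ref{lem:shell}]
A $T$-orbit is determined by its vector of moduli $a=(|x_1|,\dots,|x_m|)$.
If $x$ and $y$ are independent and uniform on the orbits $a$ and $b$, then $|x-y|^2$ is distributed as
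\[
Q=|a-b|^2+\sum_j2a_jb_j(1-\cos\theta_j),
\]
with independent uniform angles $\theta_j$.
Suppose that a class of orbits has $\nu$-measure at least $\frac12$, and that there are $L^2$ functions $g_a$ and a number $\gamma>0$ with $\Pr(Q\le D+C)\ge\gamma\langle g_a,g_b\rangle$ for all $a,b$ in the class.
If $g_a$ and $\psi\ne0$ are nonnegative, then integrating over the class and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
(\nu\times\nu)\{|x-y|^2\le D+C\}\ge\gamma\Big\|\int g_a\,d\nu\Big\|^2\ge\frac\gamma4\,\inf_a\frac{\langle g_a,\psi\rangle^2}{\|\psi\|^2}.
\end{equation}

Write $\hat t=\sqrt{1+t^2}$.
Let $M$ be a large absolute constant, chosen before $\delta_0$, and put
\[
\Sigma(a)=\sum_j\hat a_j^{-2},\qquad Z(a)=\#\{j\mid a_j\le M\}.
\]
Call $a$ \emph{regular} if $\Sigma(a)>200(Z(a)+\log m)$, and \emph{irregular} otherwise.
One of these two classes has measure at least $\frac12$, and we treat them separately.

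\medskip\noindent\emph{Case 1: regular orbits.}
Here $Z(a)\le m/4$, since $\Sigma(a)\le m$.
For $t>0$ and $\zeta\in\CC^m$, define
\[
\Phi_t(a,\zeta)=(4t/\pi)^{m/2}\,\EE\, e^{-2t|x-\zeta|^2},
\]
where $x$ is uniform on the orbit $a$.
A Gaussian integral gives
\begin{equation}\label{eq:semigroup}
\EE\, e^{-tQ}=\int_{\CC^m}\Phi_t(a,\zeta)\,\Phi_t(b,\zeta)\,d\zeta .
\end{equation}
Put $\kappa_j=4a_j|\zeta_j|$.
Differentiating in $t$, we find
\[
\Theta:=\partial_t\log\Phi_t\big|_{t=1}=\sum_j\Big(\tfrac12-2(a_j-|\zeta_j|)^2-\EE\xi_{\kappa_j}\Big),
\qquad
\partial_t^2\log\Phi_t=t^{-2}\sum_j\big(\Var\xi_{t\kappa_j}-\tfrac12\big).
\]
Let $z(\kappa)=\frac1{8\kappa}$ if $\kappa\ge10\kappa_0$, and let $z(\kappa)=-1$ otherwise.
We have $\int_1^t(t-u)u^{-3}du=\frac{(t-1)^2}{2t}$ and $\int_1^t(t-u)u^{-2}du\le\frac{(t-1)^2}t$.
So (F2) and Taylor's formula give
\begin{equation}\label{eq:taylor}
\log\Phi_t\ge\log\Phi_1+(t-1)\Theta+\frac{(t-1)^2}{2t}\sum_jz(\kappa_j)\qquad\text{for }t\ge\tfrac1{10}.
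\end{equation}
For a constant $C_2$ chosen below, let $g_a$ equal $\Phi_1(a,\cdot)$ on the set where
\begin{equation}\label{eq:typical}
|\Theta+D/2|\le C_2\qquad\text{and}\qquad\textstyle\sum_jz(\kappa_j)\ge0,
\end{equation}
and let $g_a$ vanish elsewhere.
Let $\psi(\zeta)=\exp(-\frac{2s}{1-s}|\zeta|^2)$.

\smallskip
We first estimate $\langle g_a,\psi\rangle$.
Another Gaussian integral gives
\begin{equation}\label{eq:test}
\frac{\langle\Phi_1(a,\cdot),\psi\rangle^2}{\|\psi\|^2}=\big(4s(1-s)\big)^me^{-4s|a|^2}\ge e^{-D}\sin^{2m}\rho.
\end{equation}
We show that~\eqref{eq:typical} has probability at least $c/\sqrt m$ under the density proportional to $\Phi_1(a,\cdot)\psi$.
Only the moduli $|\zeta_j|$ matter, so we may take the $\zeta_j$ to be independent complex Gaussians with mean $(1-s)a_j$ and $\EE|\zeta_j-\EE\zeta_j|^2=\frac{1-s}2$.

The $j$-th term of $\Theta$ is then $\frac12-2\,\EE\big(|a_j-\zeta_j|^2\,\big|\,|\zeta_j|\big)$.
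Since $s^2N\le\frac14$, it follows that
\[
\EE\Theta=-m(\tfrac12-s)-2s^2|a|^2=-\tfrac D2+O(1),\qquad
\Var\Theta\le C\sum_j(1+s^2a_j^2)\le Cm.
\]
At least $m/2$ indices satisfy $M<a_j\le2\sqrt N$, and hence $sa_j\le1$.
The corresponding terms have bounded third moments.
They also have variance at least $c$ when $M$ is large, because $a_j-|\zeta_j|$ is then close in distribution to a real Gaussian with mean $sa_j$ and variance $\frac{1-s}4$, while $\EE\xi_{\kappa_j}$ is close to $\frac12$ in probability.
By (F1), we can choose $C_2$ so that the first condition in~\eqref{eq:typical} has probability at least $c/\sqrt m$.

If $a_j>M$, then $a_j/2\le|\zeta_j|\le2a_j$ outside an event of probability at most $e^{-a_j^2/8}$, and in that range $z(\kappa_j)\ge1/(64a_j^2)$.
For large $M$ this gives $\EE e^{-z(\kappa_j)}\le\exp(-\frac1{100}\hat a_j^{-2})$.
If $a_j\le M$, then $\EE e^{-z(\kappa_j)}\le e\le\exp(2-\frac1{100}\hat a_j^{-2})$.
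By Markov's inequality and regularity, the second condition in~\eqref{eq:typical} fails with probability at most $\exp(2Z(a)-\frac1{100}\Sigma(a))\le m^{-2}$.
Together with~\eqref{eq:test}, this proves
\begin{equation}\label{eq:test2}
\langle g_a,\psi\rangle^2/\|\psi\|^2\ge c\,m^{-1}e^{-D}\sin^{2m}\rho.
\end{equation}

\smallskip
Next let $a$ and $b$ be regular, and put $D'=D+2C_2$.
By~\eqref{eq:semigroup}, \eqref{eq:taylor}, and~\eqref{eq:typical},
\begin{equation}\label{eq:laplace}
e^{tD'}\,\EE\, e^{-tQ}\ge e^{D-2C_2}\langle g_a,g_b\rangle\qquad\text{for all }t\ge\tfrac1{10}.
\end{equation}
At least $m/2$ indices have both $a_j,b_j>M$.
If $|a-b|^2\ge D'$, then letting $t\to\infty$ shows that $\langle g_a,g_b\rangle=0$.
So suppose that $|a-b|^2<D'$.
Reweight the law of the angles by $e^{-tQ}$ and normalize.
Under this tilted law, $tQ=t|a-b|^2+\sum_j\xi_{2ta_jb_j}$ with independent terms.
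For $t\ge\frac1{10}$, at least $m/2$ of the parameters $2ta_jb_j$ exceed $\kappa_0$.
Thus the tilted mean of $Q$ is at least $2m\ge D'$ at $t=\frac1{10}$, and it tends to $|a-b|^2$ as $t\to\infty$.
Choose $t\ge\frac1{10}$ at which it equals $D'$.
By (F1) and (F2), the event $-C\le t(Q-D')\le0$ has tilted probability at least $c/\sqrt m$.
Undoing the tilt and using~\eqref{eq:laplace},
\[
\Pr(Q\le D')\ge c\,m^{-1/2}e^{tD'}\,\EE\, e^{-tQ}\ge c\,m^{-1/2}e^D\langle g_a,g_b\rangle.
\]
Now~\eqref{eq:CS} and~\eqref{eq:test2} give the lower bound $c\,m^{-3/2}\sin^{2m}\rho$.

\medskip\noindent\emph{Case 2: irregular orbits.}
For $w\in\R^m$, let $g_a(w)=\prod_j(\pi\hat a_j)^{-1/2}$ if $|w-a|^2\le D/4$ and $|w_j-a_j|\le\hat a_j/2$ for every $j$.
Let $g_a(w)=0$ otherwise.
On the support of $g_ag_b$, substitute
\[
\theta_j=(a_j+b_j-2w_j)\big/(\hat a_j\hat b_j)^{1/2}.
\]
Each $\theta_j$ ranges over an interval of length at most $2$, so this map is injective modulo $2\pi$.
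It satisfies $\prod_j\frac{d\theta_j}{2\pi}=g_ag_b\,dw$, and on its image
\[
Q\le|a-b|^2+|a+b-2w|^2=2|a-w|^2+2|b-w|^2\le D.
\]
Therefore $\Pr(Q\le D)\ge\langle g_a,g_b\rangle$.

Each $g_a$ is supported in $[-\frac12,\infty)^m$.
On this set define
\[
\psi(w)=\prod_j\hat w_j^{1/2}\exp\Big(\omega(w_j)-\frac{w_j^2}{2N}\Big),
\qquad\text{where}\quad\omega(t)=-\hat t^{-2}+1400\cdot\mathbf 1_{t\le2M}.
\]
To estimate $\langle g_a,\psi\rangle$, map the ball $\mathcal B=\{u\in\R^m\mid|u|^2\le D/4\}$ injectively into the support of $g_a$ by
\[
w_j=a_j+(\hat a_j/\pi)\arctan(\pi u_j/\hat a_j).
\]
The Jacobian is $\prod_j(1+\pi^2u_j^2/\hat a_j^2)^{-1}$.
For $u$ uniform in $\mathcal B$, the variable $w_j-a_j$ is symmetric, and $\EE(w_j-a_j)^2\le\EE u_j^2\le\frac14$.
For $t$ between $a_j$ and $w_j$ we have $\hat t\ge\hat a_j/2$, and so $(\log\hat t)''\ge-\hat t^{-2}\ge-4\hat a_j^{-2}$.
Hence $\EE\log(\hat w_j/\hat a_j)\ge-\frac12\hat a_j^{-2}$.
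Also $a_j\le M$ implies $w_j\le2M$, so $\sum_j\omega(w_j)\ge-4\Sigma(a)+1400Z(a)$.
Since $\frac14+\frac{\pi^2}4+4<7$, Jensen's inequality gives
\[
\log\langle g_a,\psi\rangle\ge\log\frac{\mathrm{vol}(\mathcal B)}{\pi^{m/2}}-7\Sigma(a)+1400Z(a)-\frac m2-\frac m{8N}.
\]
Irregularity says that $-7\Sigma(a)+1400Z(a)\ge-1400\log m$.
By Stirling's formula,
\[
\langle g_a,\psi\rangle^2\ge m^{-C}\Big(\frac D{2m}\Big)^me^{-m/(4N)}.
\]

For $t>2M$ we have $\hat t\,e^{2\omega(t)}\le\hat t-1/\hat t\le t-\frac1{4t}$.
Thus
\[
\|\psi\|^{2/m}=\int_{-1/2}^\infty\hat t\,e^{2\omega(t)-t^2/N}dt\le\frac N2+C-c\log N\le\frac N2\,e^{-1/(4N)},
\]
where the last step holds once $\delta_0$ is small enough.
So $\langle g_a,\psi\rangle^2/\|\psi\|^2\ge m^{-C}(4s)^m\ge m^{-C}\sin^{2m}\rho$, and~\eqref{eq:CS} completes the proof.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:energy}]
First let $n=2m-1$.
Apply Lemma~\ref{lem:shell} to the law of $x=\sqrt{N\tau}\,u$, where $u$ has law $\nu$ and $\tau$ is independent and uniform in $[m-1,m]$.
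For two independent copies,
\[
|x-x'|^2=N(\sqrt\tau-\sqrt{\tau'})^2+N\sqrt{\tau\tau'}\,|u-u'|^2.
\]
So $|x-x'|^2\le D+C$ forces both $|\tau-\tau'|\le Cm\sin\rho$ and $d(u,u')\le(1+C_3/m)\rho$, for an absolute constant $C_3$.
These two events are independent, and the first has probability at most $Cm\sin\rho$.
Taking $\rho=\delta/(1+C_3/m)$ gives $E_\nu(\delta)\ge m^{-C}\sin^n\rho\ge n^{-C}\sin^n\delta$.

Now let $n=2m$.
Write points of $S^n$ as $(u\sin\phi,\cos\phi)$, with $u\in S^{n-1}$ and $\phi\in[0,\pi]$; at the poles take $u$ uniformly distributed.
The distance between two points is at most $|\phi-\phi'|+d(u,u')$.
Divide $[0,\pi]$ into at most $Cn/\delta$ intervals of length at most $\delta/n$.
Two independent samples fall in the same interval with probability at least $c\delta/n$.
Conditioned on an interval, the law of $u$ is $T$-invariant.
The odd-dimensional case at distance $(1-\frac1n)\delta$ now gives the claim.
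\end{proof}

\subsection{An equivariant map: Proving Claim~\ref{claim:map}}\label{ssec:map}

The following setup applies to any $n\ge2$ and $0<\delta<\frac\pi2$.
Put $h=\frac\delta{10n}$.
Choose a kernel $K(x,y)$, polynomial of degree at most $J\le(n/\delta)^C$ in $\langle x,y\rangle$, such that $0\le K\le1$ on $S^n\times S^n$ and
\[
K(x,y)\ge\tfrac12\ \text{ if }d(x,y)\le\delta-3h,\qquad
K(x,y)\le\tfrac14v(h)\ \text{ if }d(x,y)\ge\delta-2h.
\]
For example, take the probability of at least $Jp_0$ successes in $J$ trials with success probability $\frac{1+\langle x,y\rangle}2$, where $p_0$ is midway between the success probabilities at the two distances.
By Hoeffding's inequality, $J\le Ch^{-4}\log(4/v(h))$ suffices.
For a probability measure $\nu$, define
\[
P(\nu)=\iint K(x,y)\,d\nu\,d\nu,\qquad P^-(\nu)=\iint K(x,-y)\,d\nu\,d\nu.
\]
By Lemma~\ref{lem:trivial},
\begin{equation}\label{eq:P}
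P(\nu)\ge\tfrac12E_\nu(\delta-3h)\ge\tfrac12E_\nu(\tfrac{2\delta}3)\ge\tfrac12v(\tfrac\delta3)\ge v(h).
\end{equation}

Let $\cP$ be the space of real polynomial functions on $S^n$ of degree at most $J$ and $\lambda$-mean zero.
Let $G$ be a compact abelian Lie group acting isometrically on $S^n$, with some element acting antipodally.
Let $\Omega\subseteq S^n$ be closed and $G$-invariant, with $\lambda(\Omega)>0$.
For $g\in\cP$, let $\nu_g$ be the probability measure proportional to $e^g\lambda|_\Omega$.
Let $X(\Omega)\subseteq\vrm{S^n}{\pi-\delta}$ consist of the measures supported on $\{x\mid B[x;h]\subseteq\Omega\}$.

We use the following results of Wasserman~\cite[\S4]{Wasserman}.
A smooth invariant function can be $C^2$-approximated on a compact set by invariant functions with nondegenerate critical orbits.
A compact regular sublevel set of such a function is $G$-homotopy equivalent to a space built by attaching one \emph{handle} $G\times_H\mathbb D(\cN)$ along $G\times_HS(\cN)$ for each critical orbit.
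Here $H$ is the stabilizer of a critical point, $\cN$ is the negative space of its Hessian, and $\mathbb D(\cN)$ is the unit disk.

\begin{lemma}\label{lem:morse}
Suppose that $\varepsilon\ge v(h)$, and that $P(\nu_g)\ge\varepsilon$ for every $G$-invariant $g\in\cP$.
Put
\[
\ell=\log(3\varepsilon/v(h)),\qquad d_*=8000\,\ell^2/\varepsilon.
\]
Then there is a $G$-map from $X(\Omega)$ to a compact invariant set $Y\subset\cP^*$ that has no $G$-fixed point and is built, up to $G$-homotopy, from finitely many handles.
These have the following property.
If $G\times_H\mathbb D(\cN)$ is a handle and $\Gamma\subseteq H$ is a finite subgroup with
\begin{equation}\label{eq:avg}
K_\Gamma(x,y):=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}K(\gamma x,y)\le\beta\qquad\text{for all }x,y\in\Omega,
\end{equation}
then $\dim\cN^\Gamma\le\beta d_*+1$.
In particular, $\dim\cN\le d_*+1$.
\end{lemma}

\begin{proof}
Integration against a measure $\nu$ defines its moment vector $[\nu]\in\cP^*$.
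Let
\[
I(p)=\sup_{g\in\cP}\Big(p(g)-\log\int_\Omega e^g\,d\lambda\Big)\qquad(p\in\cP^*).
\]
Nonzero elements of $\cP$ have null level sets, so the standard theory of exponential families~\cite[Chapter~9]{BN} gives the following facts.
The map $g\mapsto[\nu_g]$ is a diffeomorphism from $\cP$ onto the interior $U$ of the set of moment vectors of probability measures on $\Omega$.
The function $I\ge0$ is smooth on $U$, is infinite elsewhere, and has compact sublevel sets.
The tangent vectors at $[\nu_g]$ are the vectors $[f\nu_g]$, where $f$ is a polynomial of degree at most $J$ with $\int f\,d\nu_g=0$.
The second derivative of $I$ in this direction is $\|f\|^2=\int f^2d\nu_g$.
Finally, if $\nu=u\lambda$ is a probability measure on $\Omega$, then Jensen's inequality gives
\begin{equation}\label{eq:entropy}
I([\nu])\le\int u\log u\,d\lambda\le\log\int u^2d\lambda.
\end{equation}

Both $P$ and $P^-$ are polynomials of degree at most two in the moment vector.
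Define
\[
W=\varepsilon+P,\qquad R=W-2P^-,\qquad F=\log\frac W{R^2}+\frac I\ell\quad\text{on }U\cap\{R>0\}.
\]
The function $F$ is smooth and $G$-invariant.
Its sublevel sets are compact, since $R\le W$ and $\varepsilon\le W\le2$.
A $G$-fixed point of $U$ equals $[\nu_g]$ for an invariant $g$.
There $P^-=P\ge\varepsilon$, and so $R\le0$.
Hence the domain of $F$ contains no $G$-fixed point.

\smallskip\noindent\emph{The map.}
Given $\mu\in X(\Omega)$, spread each atom uniformly over the $h$-ball around it.
This produces a measure $\nu=u\lambda$ on $\Omega$, and $\mu\mapsto[\nu]$ is continuous and equivariant.
Any $x,y$ in the support of $\nu$ satisfy $d(x,-y)\ge\delta-2h$.
So $P^-(\nu)\le\varepsilon/4$, and $R\ge W/2$.
Moreover,
\[
v(h)\int u^2d\lambda\le E_\mu(2h)\le E_\nu(4h)\le2W.
\]
Using~\eqref{eq:entropy}, and then $\ell\ge1$ and $W\ge\varepsilon$, we obtain
\[
F([\nu])\le\log\frac4W+\frac1\ell\log\frac{2W}{v(h)}\le\log\frac4\varepsilon+\frac1\ell\log\frac{2\varepsilon}{v(h)}<\log\frac{11}\varepsilon.
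\]

\smallskip\noindent\emph{The Hessian.}
Consider any point $[\nu_g]$ with $F\le\log(20/\varepsilon)$.
There $W/R^2\le20/\varepsilon$.
The second derivative of $F$ in the direction $[f\nu_g]$ is
\[
F''=\frac{\|f\|^2}\ell+\langle f,\mathcal Mf\rangle+2\Big(\frac{R'}R\Big)^2-\Big(\frac{W'}W\Big)^2,
\]
where $\mathcal M$ is the self-adjoint operator on $L^2(\nu_g)$ with kernel $(\frac2W-\frac4R)K(x,y)+\frac8RK(x,-y)$.
Since $K^2\le K$, $P\le W$, and $P^-\le W/2$, its Hilbert--Schmidt norm satisfies
\[
\|\mathcal M\|_{\mathrm{HS}}^2\le\bigg(\frac{4\sqrt P+8\sqrt{P^-}}R\bigg)^2\le\frac{100\,W}{R^2}\le\frac{2000}\varepsilon.
\]
So at most $d_*$ eigenvalues of $\mathcal M$ lie below $-\frac1{2\ell}$.
If $f$ is orthogonal to their eigenfunctions and $W'=0$, then $F''\ge\|f\|^2/(2\ell)$.
This inequality therefore holds on a subspace of codimension at most $d_*+1$.

Suppose in addition that $[\nu_g]$ is fixed by a group $\Gamma$ satisfying~\eqref{eq:avg}.
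Then $\nu_g$ is $\Gamma$-invariant, and the fixed tangent vectors correspond to invariant $f$.
For such $f$ we may replace $K$ by $K_\Gamma$ in $\mathcal M$.
We have $\iint K_\Gamma(x,y)^2\le\beta P$ and $\iint K_\Gamma(x,-y)^2\le\beta P^-$.
So within the fixed tangent space, the same inequality holds in codimension at most $\beta d_*+1$.

By compactness, positivity on these subspaces persists under a $C^2$-small perturbation of $F$ on $\{F\le\log(20/\varepsilon)\}$.
Choose an invariant perturbation with nondegenerate critical orbits.
Let $Y$ be its sublevel set at a regular value between $\log(12/\varepsilon)$ and $\log(19/\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:map}]
Let $q$ be the least odd integer greater than $J$, and let $G=S^1\times\Z/2$.
Let $\Z/2$ act antipodally, and let $S^1$ act through
\[
z\mapsto(z,z^q,\dots,z^{q^{m-1}})\in T.
\]
The circle acts on a monomial $\prod_i x_i^{e_i}\bar x_i^{f_i}$ with exponent $\sum_i(e_i-f_i)q^{i-1}$.
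In degree at most $J<q$, this exponent has absolute value less than $q^m$, and it vanishes only if $e_i=f_i$ for all $i$.
Thus every $S^1$-invariant element of $\cP$ is $T$-invariant.
Also, the stabilizer in $S^1$ of a point of $\cP^*$ is either $S^1$ or cyclic of order at most $q^m$.
Put $j_*=\lfloor\log_2q^m\rfloor\le Cn\log(n/\delta)$, and let $\Gamma_j\subset S^1$ be the subgroup of order $2^j$.

\smallskip\noindent\emph{From handles to a sphere.}
Suppose that $\Omega$ and $\varepsilon$ satisfy the hypotheses of Lemma~\ref{lem:morse}, and that $\Gamma_j$ satisfies~\eqref{eq:avg} with $\beta=\beta_j$, where $\beta_0\ge1$.
Put $d_j=\lfloor\beta_jd_*\rfloor+1$, let $\Pi$ be the product of the odd positive integers up to $q^m$, and define
\begin{equation}\label{eq:V}
V=\sigma^{\oplus d_0}\oplus\bigoplus_{j=0}^{j_*}\big(L^{2^{j+1}\Pi}\big)^{\oplus d_j},
\qquad\text{so that}\qquad
\wt(V)=d_0+\sum_{j=0}^{j_*}(j+3)d_j.
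\end{equation}
We construct a $G$-map $Y\to S(V)$ one handle at a time.

Let $H'$ be the stabilizer of a point of a handle $G\times_H\mathbb D(\cN)$.
It is also the stabilizer of a point of $Y$, so $H'\ne G$.
If $H'$ contains $S^1$, then $H'=S^1$.
In this case $H'$ acts trivially on $\sigma^{\oplus d_0}$, and $\dim\cN^{H'}\le d_0$.
Otherwise $H'\cap S^1$ has order $2^jo\le q^m$ with $o$ odd.
Every $(z,\pm1)\in H'$ then satisfies $z^{2^{j+1}o}=1$.
So $H'$ acts trivially on the $j$-th summand in~\eqref{eq:V}, and $\dim\cN^{H'}\le\dim\cN^{\Gamma_j}\le d_j$.
In both cases $\dim\cN^{H'}<\dim_\R V^{H'}$.

The handle is obtained from its boundary by attaching cells $G/H'\times D^i$ with $i\le\dim\cN^{H'}$; see~\cite{Illman}.
The sphere $S(V^{H'})$ is $(i-1)$-connected, so a $G$-map extends over each such cell.
We obtain a $G$-map $X(\Omega)\to Y\to S(V)$.

\smallskip\noindent\emph{Away from the poles.}
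Let $x_\CC$ be the component of $x$ in $\CC^m$, and take $\Omega_1=\{|x_\CC|\ge\sqrt\delta\}$.
For invariant $g$, the measure $\nu_g$ is $T$-invariant.
By~\eqref{eq:P} and Claim~\ref{claim:energy} at distance $\delta-3h$, we may take $\varepsilon=\max\{v(h),n^{-C}\sin^n\delta\}$.
Then $\ell\le Cn\log n$ by~\eqref{eq:vol}, and $d_*\le n^C(\sin\delta)^{-n}$.

Since $q$ is odd, the $2^j$ translates of a point of $\Omega_1$ under $\Gamma_j$ are at least $4\cdot2^{-j}\sqrt\delta$ apart.
If $2^j\le\delta^{-1/2}$, then at most one of them lies within $\delta$ of a given point, and so $K_{\Gamma_j}\le2^{-j}+\frac14v(h)$ on $\Omega_1\times\Omega_1$.
Averaging over a larger group does not increase the supremum.
Hence we may take $\beta_j=2^{-j}+3\sqrt\delta$ for all $j$.
Since $j_*^2\sqrt\delta\le n^C$, the resulting representation $V_1$ satisfies
\[
\wt(V_1)\le C(1+j_*^2\sqrt\delta)\,d_*+Cj_*^2\le n^C(\sin\delta)^{-n}.
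\]
If $n$ is odd, then $\Omega_1=S^n$ and we are done.

\smallskip\noindent\emph{Near the poles.}
For even $n$, also take $\Omega_2=\{|x_\CC|\le4\sqrt\delta\}$.
Its $\frac\delta3$-neighborhood has measure at most $(5\sqrt\delta)^n$ by~\eqref{eq:vol}.
By~\eqref{eq:P} and Lemma~\ref{lem:trivial}, we may take $\varepsilon=\max\{v(h),(\sqrt\delta/100)^n\}$.
Then $\ell\le Cn\log(n/\delta)$.
With $\beta_j=1$ for all $j$, and since $\delta\le10^{-4}$, we obtain $V_2$ with
\[
\wt(V_2)\le Cn^4\log^4(n/\delta)\,(100\sqrt\delta)^n\,\delta^{-n}\le n^C(\sin\delta)^{-n}.
\]

It remains to combine the two maps $f_i\colon X(\Omega_i)\to S(V_i)$.
Choose continuous functions $\chi_1,\chi_2\ge0$ of $|x_\CC|$ with sum $1$, where $\chi_1=0$ for $|x_\CC|\le2\sqrt\delta$ and $\chi_2=0$ for $|x_\CC|\ge3\sqrt\delta$.
For $\mu\in\vrm{S^n}{\pi-\delta}$, put $t_i=\int\chi_i\,d\mu$.
If $t_i>0$, then $\chi_i\mu/t_i\in X(\Omega_i)$.
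Consider
\[
\mu\longmapsto\big(t_1f_1(\chi_1\mu/t_1),\ t_2f_2(\chi_2\mu/t_2)\big)\in V_1\oplus V_2,
\]
where a component with $t_i=0$ is zero.
This map is continuous, equivariant, and nowhere zero.
Normalizing it proves the claim.
\end{proof}

\subsection{Upper bound on connectivity: Proving Claim~\ref{claim:BU}}

\begin{proof}[Proof of Claim~\ref{claim:BU}]
Write $V=\sigma^{\oplus u}\oplus L^{p_1}\oplus\dots\oplus L^{p_a}$, and put $b=u+\sum_i\mathrm{ord}_2(p_i)$.
Then $a+b=\wt(V)$.
The group $S^1\times\Z/2$ acts freely on $S^{2a+1}\times S^{2b+1}$, and the quotient $\CP^a\times\RP^{2b+1}$ has dimension $2\,\wt(V)+1$.
If $X$ were $2\,\wt(V)$-connected, there would be an equivariant map $S^{2a+1}\times S^{2b+1}\to X$.
Composing with $X\to S(V)$ would give a nowhere zero section of the vector bundle over the quotient associated to $V$.
The $K$-theory Euler class $\sum_i(-1)^i\Lambda^iV$ of this bundle would then vanish.

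We denote the line bundles associated to $L$ and $\sigma$ by the same letters.
With $x=1-L$, the projective bundle theorem gives
\[
K^0(\CP^a\times\RP^{2b+1})=K^0(\RP^{2b+1})[x]/(x^{a+1}).
\]
The element $1-\sigma$ has order exactly $2^b$ in $K^0(\RP^{2b+1})$ by~\cite[Theorem~7.3]{JFAdams}.
Since $(1-\sigma)^2=2(1-\sigma)$ and $1-L^p\equiv px\pmod{x^2}$, the Euler class is
\[
(1-\sigma)^u\prod_{i=1}^a(1-L^{p_i})=2^{u-1}p_1\cdots p_a\,(1-\sigma)\,x^a.
\]
The integer coefficient has $2$-adic valuation $b-1$.
So the class is nonzero, a contradiction.
\end{proof}

\subsection{Proof of corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
Let $\rho=\cov_{S^n}(2k+2)$.
By~\eqref{eq:ABV} we have $\rho\le\delta$.
Since $2k+2$ balls of radius $\rho$ cover $S^n$, we get $(\sin\rho)^{-n}\le k+1$ from~\eqref{eq:vol}.
Theorem~\ref{thm:main} gives $k+1\le n^C(\sin\delta)^{-n}$.
Now take $n$-th roots.
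\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
By Theorem~\ref{thm:main}, the connectivity lies between $(\sin\delta)^{-n}-2$ and $n^C(\sin\delta)^{-n}$.
The $n$-th roots of both bounds tend to $1/\sin\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pack}}\label{sec:pack}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
We use the setup of Section~\ref{ssec:map} with $G=\Z/2$ and $\Omega=S^n$.
Put $\alpha=\numPack_{\RP^n}(\delta-3h)\le\numPack_{\RP^n}((1-\frac1n)\delta)$.

Let $\nu$ be antipodally symmetric, and let $p=2E_\nu(\delta-3h)$.
This is the probability that two independent samples are within $\delta-3h$ of each other in $\RP^n$.
Take $t$ independent samples, and join two of them when this happens.
The resulting graph has independence number at most $\alpha$, so by Tur\'an's theorem its average degree is at least $t/\alpha-1$.
Its expected average degree is $(t-1)p$.
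Letting $t\to\infty$ gives $p\ge1/\alpha$.

By~\eqref{eq:P}, Lemma~\ref{lem:morse} applies with $\varepsilon=\max\{v(h),\frac1{4\alpha}\}$.
A maximal packing is also a covering, so $2\alpha\,v(\delta)\ge1$.
Hence $\varepsilon\le v(\delta)$, and $\ell\le Cn\log n$ by~\eqref{eq:vol}.
We obtain an odd map from $\vrm{S^n}{\pi-\delta}$ to a space built from free $\Z/2$-cells of dimension at most $k:=\lfloor d_*\rfloor+1\le C(n\log n)^2\alpha$.
Such a space has an odd map to $S^k$.
A $k$-connected $\Z/2$-space receives an odd map from $S^{k+1}$, so the Borsuk--Ulam theorem shows that $\vrm{S^n}{\pi-\delta}$ is not $k$-connected.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} falls short of a complete answer in two ways: it restricts the scale, and it leaves a polynomial factor.

\begin{conjecture}
The conclusion of Theorem~\ref{thm:main} holds for all $0<\delta<\frac\pi2$.
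\end{conjecture}

It would suffice to prove Claim~\ref{claim:energy} in this range.
Indeed, for $\delta\ge\delta_0$ one can take $\Omega=S^n$ and $\beta_j=1$ in~\eqref{eq:V}.

\begin{question}
Is the ratio of $\conn(\vr{S^n}{\pi-\delta})+2$ to $\numCover_{S^n}(\delta)$ bounded by an absolute constant for $0<\delta<\frac\pi2$?
\end{question}

\begin{question}
For fixed $n\ge2$, does $\delta^n\,\conn(\vr{S^n}{\pi-\delta})$ converge as $\delta\to0$?
By Theorem~\ref{thm:main}, all of its limit points lie in $[1,n^C]$.
For $n=1$ the limit is $\pi$ by~\cite{AA}.
\end{question}

\begin{thebibliography}{99}

\bibitem{AA} M.~Adamaszek and H.~Adams.
The Vietoris--Rips complexes of a circle.
\emph{Pacific J. Math.}, 290:1--40, 2017.

\bibitem{ABF} H.~Adams, J.~Bush, and F.~Frick.
The topology of projective codes and the distribution of zeros of odd maps.
\emph{Michigan Math. J.}, 2024.

\bibitem{ABV} H.~Adams, J.~Bush, and \v{Z}.~Virk.
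The connectivity of Vietoris--Rips complexes of spheres.
arXiv:2407.15818, 2024.

\bibitem{AJM} H.~Adams, E.~Jauhari, and S.~Mallick.
Homotopy connectivity of \v{C}ech complexes of spheres.
arXiv:2502.00122, 2025.

\bibitem{JFAdams} J.~F. Adams.
Vector fields on spheres.
\emph{Ann. of Math.}, 75:603--632, 1962.

\bibitem{BN} O.~Barndorff-Nielsen.
\emph{Information and Exponential Families in Statistical Theory}.
Wiley, 1978.

\bibitem{Crabb} M.~C. Crabb.
A Borsuk--Ulam theorem for cyclic $p$-groups.
arXiv:2211.08087, 2022.

\bibitem{Feller} W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, volume~II.
Wiley, second edition, 1971.

\bibitem{FHMNV} F.~Frick, K.~Hosseini, E.~Myzelev, A.~Narnapatti, and A.~Vasileuski.
Superpolynomial lower bounds for vertex numbers of real projective space triangulations via a topological Figiel--Lindenstrauss--Milman theorem.
arXiv:2609.10402, 2026.

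\bibitem{Gillespie} P.~Gillespie.
Vietoris thickenings and complexes are weakly homotopy equivalent.
arXiv:2303.01019, 2023.

\bibitem{Illman} S.~Illman.
The equivariant triangulation theorem for actions of compact Lie groups.
\emph{Math. Ann.}, 262:487--501, 1983.

\bibitem{KL} G.~A. Kabatiansky and V.~I. Levenshtein.
Bounds for packings on a sphere and in space.
\emph{Problems Inform. Transmission}, 14:1--17, 1978.

\bibitem{LMW1} S.~Lim, F.~M\'emoli, and Q.~Wang.
Gromov--Hausdorff distances between spheres: asymptotics and Vietoris--Rips coindex bounds.
arXiv:2609.07778, 2026.

\bibitem{LMW2} S.~Lim, F.~M\'emoli, and Q.~Wang.
The first plateau for the Vietoris--Rips coindex of spheres.
arXiv:2612.10355, 2026.

\bibitem{MW} F.~M\'emoli and Q.~Wang.
Critical diameters and Vietoris--Rips filtrations.
arXiv:2609.33009, 2026.

\bibitem{Munkholm} H.~J. Munkholm.
On the Borsuk--Ulam theorem for $\Z_{p^a}$ actions on $S^{2n-1}$ and maps $S^{2n-1}\to\R^m$.
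\emph{Osaka J. Math.}, 7:451--456, 1970.

\bibitem{DLMF} F.~W.~J. Olver et al., editors.
\emph{NIST Handbook of Mathematical Functions}.
Cambridge University Press, 2010.

\bibitem{Rankin} R.~A. Rankin.
The closest packing of spherical caps in $n$ dimensions.
\emph{Proc. Glasgow Math. Assoc.}, 2:139--144, 1955.

\bibitem{Wasserman} A.~G. Wasserman.
Equivariant differential topology.
\emph{Topology}, 8:127--150, 1969.

\end{thebibliography}

\end{document}
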